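\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\vals}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Ex Post Cost Recovery in Multi-Parameter\\ Bayesian Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study black-box reductions from mechanism design to algorithm design when the chosen outcome has a cost that the participants must cover. Fu, Lucier, Sivan and Syrgkanis gave such a reduction for single-parameter agents. It recovers the cost in expectation and increases the social cost by a factor of $O(\log n)$, where $n$ is the number of agents.

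We give a reduction for agents with arbitrary multi-parameter valuations that recovers the cost in \emph{every} realization. From any algorithm and samples of independent priors with at most $m$ types per agent, it produces a mechanism that is exactly Bayesian incentive compatible, ex post individually rational, and never runs a deficit. The mechanism runs in time polynomial in $n$, $m$ and $1/\eps$, and its expected social cost is at most $H_n=\ln n+O(1)$ times that of the algorithm, plus $\eps$. We assume only that agents can be excluded without raising the cost, and that serving nobody is free.

The factor $H_n$ is optimal up to an additive $O(\log\log n)$, even for single-parameter mechanisms that only have to break even in expectation. For single-parameter agents, our guarantees also hold for continuous priors.
\end{abstract}

\section{Introduction}

Suppose that a provider is planning a shared system, such as a network or a collection of public facilities, for $n$ customers. There are many possible plans, each with its own cost. Each customer has a private value for each plan: he may care about where he is connected, at what quality, and to which facilities. The provider owns a planning algorithm that works well on typical inputs but ignores incentives. It would like to use this algorithm while making it optimal for customers to report truthfully, never charging a customer more than the service is worth to him, and never collecting less than it spends. How much efficiency must it give up, and can the mechanism be computed?

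Without the last requirement the answer is known. When types are independent, any algorithm can be made Bayesian incentive compatible (BIC) with negligible loss in welfare. This was shown first for single-parameter agents \cite{HL10}, and then for multi-parameter agents \cite{BH11,HKM15,DHKN21}. The resulting mechanisms may lose money.

Fu, Lucier, Sivan and Syrgkanis \cite{FLSS13} brought cost recovery into this theory. Following \cite{RS09}, they measure efficiency by \emph{social cost}, the cost of service plus the value that is not delivered. They show how to recover cost while increasing social cost by a factor of $O(\log\min\{n,h\})$, where $h$ is the ratio between the largest and smallest nonzero values. Their reduction has two restrictions. It truncates one-dimensional allocation curves, so each agent's type must be a single number. It also balances the budget only on average over the types, so a provider who builds one system may well pay for it out of pocket.

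The second restriction is not a matter of rearranging payments. An expected surplus can be turned into ex post budget balance by letting the agents insure the provider \cite{AGV79,BN09}, but then an agent may owe money when he receives nothing. If he can refuse such a bill, the plan itself has to depend on who is able to pay for it. Dobzinski and Ovadia \cite{DO17} gave a multi-parameter mechanism that meets both ex post requirements and is approximately efficient for subadditive costs. It relies on exact optimization, and they ask whether good guarantees can be had in polynomial time. We ask whether, in the Bayesian setting, they can be had from an arbitrary algorithm.

\paragraph{Our Results}
We show that they can. Let $\A$ be any algorithm, with expected total value $V(\A)$ and expected service cost $C(\A)$. Suppose that each agent has at most $m$ types, which are arbitrary functions from plans to $[0,1]$. Our main result (Theorem~\ref{thm:main}) is a mechanism that runs in time $\mathrm{poly}(n,m,1/\eps)$, is exactly BIC, is ex post individually rational, recovers its cost ex post, and has expected welfare at least
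\[
V(\A)-H_n\cdot C(\A)-\eps, \qquad\text{where } H_n=1+\tfrac12+\dots+\tfrac1n .
\]
In particular its social cost is at most $H_n$ times that of $\A$, plus $\eps$. The factor multiplies only the service cost, and it does not depend on the number of services or on the structure of the valuations. Costs need not be subadditive. This answers the Bayesian version of the computational question of \cite{DO17}.

The factor is tight, including its leading constant. In a single-parameter instance, every BIC and interim individually rational mechanism that breaks even in expectation loses a factor of $\ln n-O(\log\log n)$ (Theorem~\ref{thm:lb}). So to first order, neither multi-parameter types, nor the two ex post constraints, nor black-box computation increases the worst-case price of cost recovery.

The reduction replaces each report by a surrogate type, runs $\A$ on the surrogates, and then uses the real reports to decide who is served by the resulting plan and who pays for it. Earlier reductions treat each agent separately, by making sure that his surrogate has a fixed distribution. That does not suffice here. Whether an agent's plan gets funded depends on the real values of the other agents, and hence on how their types are \emph{coupled} with their surrogates. Repairing one agent's incentives changes everyone else's. We choose the funding rule so that the choice of surrogates becomes a potential game whose potential is a lower bound on welfare. Local ascent, started from the truthful surrogates, then reaches an approximate equilibrium without losing welfare.

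The main difficulty is to make the incentives exact, since general transformations from approximate to exact BIC do not preserve the ex post constraints. We use a reserve price, applied with small probability $\delta$, that penalizes a misreport \emph{linearly} in its distance from the truth. The reserve also disturbs the equilibrium at order $\delta$. However, because the surrogates are chosen by a strongly concave maximization, this disturbance affects cyclic monotonicity only at order $\delta^2$. The resulting slack absorbs all sampling errors. The running time does not depend on how rare the types are or how close they are to one another, apart from the cost of arithmetic.

For continuous single-parameter priors, the setting of \cite{FLSS13}, we obtain the same guarantees in expected polynomial time (Theorem~\ref{thm:single}). For continuous multi-parameter priors we keep both ex post properties but obtain only approximate BIC (Corollary~\ref{cor:net}). We do not give a bound in terms of $h$. As in \cite{FLSS13}, the mechanism may collect more than its cost.

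\paragraph{Related work}
Truthful cost sharing grew out of the mechanisms of Moulin and Shenker \cite{Mou99,MS01}. Dobzinski, Mehta, Roughgarden and Sundararajan \cite{DMRS08} showed that a loss of $\Omega(\log n)$ in social cost is unavoidable, and \cite{FLSS13} extended this to BIC mechanisms. Our lower bound refines their equal-revenue instance. Georgiou and Swamy \cite{GS19} add cost recovery, at a loss of $O(\log n)$, to single-parameter mechanisms that are already truthful and satisfy a no-bossiness condition.

For multi-parameter agents, the Potential Mechanism of \cite{DO17} maximizes value minus the potential of Hart and Mas-Colell \cite{HM89}. It is truthful in dominant strategies, which is stronger than what we obtain, and is a $2H_n$-approximation for subadditive costs. Its special case for a single excludable public good, due to Blumrosen and Dobzinski \cite{BD14}, is our funding rule. Birmpas, Markakis and Sch\"afer \cite{BMS19} give further mechanisms for particular classes of costs and valuations.

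Surrogates come from \cite{HL10,BH11,HKM15}, and regularizing their selection from \cite{HKM15,DHKN21}. Dughmi, Hartline, Kleinberg and Niazadeh \cite{DHKN21} achieve exact BIC for welfare using Bernoulli factories. Cai, Oikonomou, Velegkas and Zhao \cite{COVZ21} make approximately BIC mechanisms exactly BIC while nearly preserving \emph{expected} revenue. Gergatsouli, Lucier and Tzamos \cite{GLT19} prove that BIC reductions for welfare need exponentially many queries for one additive buyer with independent item values. Hence our polynomial dependence on $m$ cannot be replaced by one on the dimension of the types, even when all costs are zero.

We also use expected externalities \cite{AGV79}, potential games \cite{MS96}, and Rochet's construction of payments from path lengths \cite{Roc87}. The idea of mixing in a strictly truthful component to absorb small errors appears in \cite{HL10,NST12}.

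\section{Preliminaries}

\paragraph{Multi-Parameter Mechanism Design}
There are $n$ agents and an arbitrary set $X$ of \emph{plans}. An outcome is a pair $(x,S)$, where $x\in X$ and $S\subseteq[n]$ is the set of agents who are served. A \emph{valuation} is a function from $X$ to $[0,1]$. Agent $i$ with valuation $v_i$ gets value $v_i(x)$ if $i\in S$ and $0$ otherwise, and his utility is his value minus his payment. The outcome costs $C(x,S)$. Writing $C(x)=C(x,[n])$, we assume only that
\[
0=C(x,\emptyset)\le C(x,S)\le C(x)<\infty .
\]
In combinatorial cost sharing \cite{DO17}, a plan assigns a bundle of services to each agent, and agents outside $S$ get the empty bundle. In the single-parameter model of \cite{FLSS13}, a plan is a set of agents, $v_i(x)=v_i\cdot\one[i\in x]$, and $C(x,S)=C(x\cap S)$ for a monotone set function $C$ with $C(\emptyset)=0$.

A mechanism maps reported valuations to a random outcome and payments. It is \emph{ex post individually rational} (IR) if each agent always pays between $0$ and his reported value for the outcome. It \emph{recovers cost ex post} if the payments always sum to at least $C(x,S)$. Here ``always'' means for all reports and all random choices.

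\paragraph{Bayesian Mechanism Design}
Valuations are drawn independently, $v_i\sim F_i$. Until Section~\ref{sec:cont}, each $F_i$ is supported on a known set $T_i$ of at most $m$ valuations, where $m\ge2$, and reports lie in $T_i$. A mechanism is \emph{BIC} if truthful reporting maximizes the expected utility of every type of every agent when the others are truthful. The expectation is over the others' types and the mechanism's randomness.

An algorithm $\A$ is a possibly randomized map from $T_1\times\dots\times T_n$ to $X$. In the \emph{black-box model} we may sample each $F_i$, run $\A$, and evaluate $C(x)$ and $t(x)$, $t\in T_i$, on the plans it returns. Each of these counts as one step, as does a draw from an explicit rational distribution. Running times are also polynomial in the bit length of the numbers returned.

\paragraph{Social Welfare and Social Cost}
Let $V(\A)=\E[\sum_i v_i(\A(\vals))]$ and $C(\A)=\E[C(\A(\vals))]$. The welfare of a mechanism is $SW(\M)=\E[\sum_{i\in S}v_i(x)-C(x,S)]$, and that of the algorithm is $SW(\A)=V(\A)-C(\A)$. The social cost of either is $SC=\E[\sum_i\sup_x v_i(x)]-SW$. Note that $C(\A)\le SC(\A)$.

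\paragraph{Sharing a Fixed Cost}
We use the following rule from \cite{BD14,DO17}. For a cost $c\ge0$ and bids $b\in\mathbb R_+^n$, let $f_b(S)=\sum_{j\in S}b_j-cH_{|S|}$, with $H_0=0$, and define
\[
W(b,c)=\max_S f_b(S),\qquad
\theta_i(b_{-i},c)=\max_{S\not\ni i}f_b(S)-\max_{S\ni i}\big(f_b(S)-b_i\big).
\]
Both can be computed by sorting the bids. For $b\in[0,1]^n$ we have $0\le W(b,c)\le n$.

\begin{lemma}\label{lem:share}
The function $f_b$ has a largest maximizer $S^*(b)$, and:
\begin{enumerate}
\item[(a)] $\theta_i\ge c/n$, and $W(b,c)=W((0,b_{-i}),c)+(b_i-\theta_i)^+$;
\item[(b)] $i\in S^*(b)$ if and only if $b_i\ge\theta_i$, and in that case $\theta_i\ge c/|S^*(b)|$;
\item[(c)] $\theta_i$ is nonincreasing in $b_{-i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $f_b$ is supermodular, because $H_k$ is concave in $k$. If $b\le b'$, and $S$ and $S'$ maximize $f_b$ and $f_{b'}$, then
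\[
f_{b'}(S\cup S')-f_{b'}(S')\ge f_{b'}(S)-f_{b'}(S\cap S')\ge f_b(S)-f_b(S\cap S')\ge0 .
\]
So $S\cup S'$ maximizes $f_{b'}$. This shows that $S^*(b)$ exists and grows with $b$.

For $i\in S$ we have $f_b(S\setminus\{i\})=f_b(S)-b_i+c/|S|$, which gives $\theta_i\ge c/n$. The best set containing $i$ beats the best set without $i$ by exactly $b_i-\theta_i$. This gives the rest of (a) and the equivalence in (b). Taking $S=S^*(b)$ in the identity gives the bound in (b). Finally, (c) follows from the equivalence in (b) and the monotonicity of $S^*$.
\end{proof}

\section{Multi-Parameter Ex Post Cost Recovery}\label{sec:main}

This section describes the reduction and analyzes it when expectations can be estimated reliably.

\begin{remark}
The reduction requests polynomially many expectations, each with an inverse-polynomial tolerance. A run is \emph{accurate} if all the estimates it receives are within their tolerances. The lemmas of this section concern a fixed accurate run. Section~\ref{sec:sample} obtains the estimates by sampling and accounts for the other runs.
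\end{remark}

\begin{theorem}\label{thm:ideal}
Let $\eps\in(0,1]$. The mechanism defined by Algorithms~\ref{alg:pre} and~\ref{alg:run} is ex post IR and recovers cost ex post. After any accurate run of Algorithm~\ref{alg:pre}, it is BIC and has welfare at least $V(\A)-H_nC(\A)-\eps/2$.
\end{theorem}

\subsection{The Reduction}

We use the following parameters, all inverse polynomial in $n$, $m$ and $1/\eps$:
\begin{gather*}
\eta=\frac{\eps}{8n^2m},\qquad \tau=\frac{\eps}{8n},\qquad
\delta=\frac{\eta\tau}{300n^2m^5},\qquad g=\frac{\delta\eta\tau}{2400m^7},\\
\zeta=\frac g{nm},\qquad \xi=\frac{\tau\zeta^2}{16},\qquad
\kappa=\frac{\delta\eta}{8m^2},\qquad \mu=\frac{\kappa g}{4},\qquad R=2m^2g .
\end{gather*}
Unmarked norms are Euclidean.

Let $\mathcal P_i$ be the set of probability vectors on $T_i$ whose entries are all at least $\eta$. A \emph{strategy} $\pi_i:T_i\to\mathcal P_i$ gives each type a lottery over surrogates. Let $\BR_i(y)$ maximize $\ip py-\frac\tau2\|p\|^2$ over $p\in\mathcal P_i$. This is the projection of $y/\tau$ onto $\mathcal P_i$. Hence $\BR_i$ is $(1/\tau)$-Lipschitz, and for $p^*=\BR_i(y)$ and all $p\in\mathcal P_i$,
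\begin{equation}\label{eq:strong}
\ip{p-p^*}{y}\le\tfrac\tau2\big(\|p\|^2-\|p^*\|^2-\|p-p^*\|^2\big).
\end{equation}

For a strategy profile $\pi$, draw $v_j\sim F_j$ and $s_j\sim\pi_j(v_j)$ for every $j$, and let $x=\A(\mathbf s)$. Write $\vals(x)=(v_j(x))_j$. The \emph{potential} is
\[
\Phi(\pi)=\E\big[W(\vals(x),C(x))\big]\in[0,n].
\]
Let $\E^\pi_{i,s}$ denote expectation in the same experiment with $s_i$ fixed to $s$, and in it let $\theta=\theta_i(\vals_{-i}(x),C(x))$. For any valuation $w$, define vectors indexed by $s\in T_i$:
\[
U_i^\pi(w)_s=\E^\pi_{i,s}\big[(w(x)-\theta)^+\big],\qquad
(G_i^\pi)_s=\E^\pi_{i,s}\big[W((0,\vals_{-i}(x)),C(x))\big].
\]
Neither depends on $\pi_i$. By Lemma~\ref{lem:share}(a), for every $i$,
\begin{equation}\label{eq:potential}
\Phi(\pi)=\E_{v\sim F_i}\ip{\pi_i(v)}{U_i^\pi(v)+G_i^\pi}.
\end{equation}
Thus an agent's effect on the potential is his own surplus plus a term that depends only on his surrogate. We measure the difference between two valuations by the pseudometric
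\[
d_i^\pi(w,w')=\sum_{s\in T_i}\E^\pi_{i,s}\big|(w(x)-\theta)^+-(w'(x)-\theta)^+\big| ,
\]
which satisfies $\|U_i^\pi(w)-U_i^\pi(w')\|_1\le d_i^\pi(w,w')\le m$.

\begin{algorithm}[t]
\caption{Preprocessing (does not use the reports)}\label{alg:pre}
\begin{enumerate}
\item \textbf{Ascent.} Initially $\pi_i(v)$ puts weight $\eta$ on each $s\ne v$ and the rest on $v$. Repeat the following at most $\lceil 8n/(\tau\zeta^2)\rceil+1$ times.
\begin{enumerate}
\item For all $i$ and $v\in T_i$, let $Y_i(v)$ estimate $U_i^\pi(v)+G_i^\pi$ to within $\xi$ in each entry, and set $\sigma_i(v)=\BR_i(Y_i(v))$.
\item For all $i$, estimate $\alpha_i=\E_{v\sim F_i}\|\pi_i(v)-\sigma_i(v)\|^2$ to within $\xi$. If some estimate exceeds $\zeta^2$, replace $\pi_i$ by $\sigma_i$ for one such $i$. Otherwise leave the loop.
\end{enumerate}
\item \textbf{Grouping.} For all $i$ and $v,v'\in T_i$, estimate $d_i^\sigma(v,v')$ to within $g/4$, and link $v$ and $v'$ if the estimate is below $g$. The connected components are the \emph{classes} of agent $i$. For each class $K$, pick $t_K\in K$ and set
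\[
\rho_K=\sigma_i(t_K),\qquad w_K(x)=\min_{v\in K}v(x).
\]
\item \textbf{Fees.} For each agent, estimate the numbers $B(v,v')$ and $P_K$ of \eqref{eq:BP} to within $\mu/16$. By linear programming, find rates $\lambda_K\in[0,1]$ that satisfy \eqref{eq:LP} with the estimates in place of $B$ and $P$, and with $\mu/2$ in place of $\mu$. If there are none, set his rates to $0$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[t]
\caption{The mechanism on reports $\vals$, where $v_i$ lies in class $K_i$}\label{alg:run}
\begin{enumerate}
\item Draw $s_i\sim\rho_{K_i}$ independently for all $i$, and let $x=\A(\mathbf s)$.
\item Independently for each $i$, set $r_i=0$ with probability $1-\delta$. Otherwise \emph{draw a reserve}: pick $(t,t')$ uniformly from $T_i\times T_i$ and set $r_i=(t(x)+t'(x))/2$.
\item Let $b_i=v_i(x)\cdot\one[v_i(x)\ge r_i]$ and $q_i=\max\{r_i,\ \theta_i(b_{-i},C(x))\}$.
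\item Output $(x,S)$ with $S=\{i:v_i(x)\ge q_i\}$. Charge each $i\in S$ the amount $q_i+\lambda_{K_i}(w_{K_i}(x)-q_i)^+$, and charge the others nothing.
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:pre} computes a lottery $\rho_K$ and a fee rate $\lambda_K$ for each class $K$ of similar types, and Algorithm~\ref{alg:run} uses them. We write $\rho$ for the strategy profile that gives $\rho_K$ to every type in $K$.

It remains to define the linear program. Fix agent $i$, and let the others be truthful in Algorithm~\ref{alg:run}. Given $s_i$, the law of $(x,q_i)$ depends neither on $i$'s report nor on the fee rates. For a valuation $w$, let $Z(w)_s=\E[(w(x)-q_i)^+\mid s_i=s]$. For $v\in T_i$ and a report $v'$ in class $K'$, let
\begin{equation}\label{eq:BP}
B(v,v')=\E\big[(v(x)-q_i)\,\one[v'(x)\ge q_i]\big]\ \text{ with } s_i\sim\rho_{K'},
\qquad P_{K'}=\ip{\rho_{K'}}{Z(w_{K'})}.
\end{equation}
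If $w_{K'}(x)>q_i$, then the report $v'$ is served. So the expected utility of type $v$ from reporting $v'$ is exactly $B(v,v')-\lambda_{K'}P_{K'}$. The program asks that, for all distinct classes $K,K'$ and all $v\in K$, $v'\in K'$,
\begin{equation}\label{eq:LP}
B(v,v)-\lambda_KP_K\ \ge\ B(v,v')-\lambda_{K'}P_{K'}+\mu .
\end{equation}

\subsection{Choosing Surrogates}

\begin{lemma}\label{lem:ascent}
The ascent leaves its loop in step 1(b). At that point
\begin{equation}\label{eq:Y}
\|Y_i(v)-U_i^\sigma(v)-G_i^\pi\|_\infty\le g\qquad\text{for all $i$ and $v\in T_i$},
\end{equation}
and $\Phi(\sigma)\ge V(\A)-H_nC(\A)-\eps/4$.
\end{lemma}
\begin{proof}
Let $\Psi(\pi)=\Phi(\pi)-\frac\tau2\sum_i\E_{v\sim F_i}\|\pi_i(v)\|^2$, which lies in $[-n,n]$. By \eqref{eq:strong} and \eqref{eq:potential}, replacing $\pi_i$ by $\sigma_i$ raises $\Psi$ by at least
\[
\tfrac\tau2\alpha_i-2\xi\ \ge\ \tfrac\tau2(\zeta^2-\xi)-2\xi\ \ge\ \tau\zeta^2/4 .
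\]
So there are at most $8n/(\tau\zeta^2)$ replacements.

On exit, $\alpha_j\le2\zeta^2$ for all $j$, so $\E\|\pi_j(v_j)-\sigma_j(v_j)\|_1\le\sqrt{2m}\,\zeta\le m\zeta$. We can therefore couple the experiments for $\pi$ and $\sigma$ so that they have the same types, and the same surrogates except with probability $nm\zeta/2=g/2$. The same holds with any $s_i$ fixed. Thus $\|U_i^\pi(v)-U_i^\sigma(v)\|_\infty\le g/2$ for every $v$, and \eqref{eq:Y} follows since $\xi\le g/2$. Also $\Phi(\sigma)\ge\Phi(\pi)-ng/2$.

Under the initial profile, $\mathbf s=\vals$ with probability at least $1-nm\eta$, conditional on any $\vals$. Since $W(b,c)\ge\sum_jb_j-cH_n$ and $0\le W\le n$, the initial potential is at least $V(\A)-H_nC(\A)-n^2m\eta$. As $\Psi$ never decreases, the final $\Phi(\pi)$ is at most $n\tau/2$ below the initial one. Finally, $n^2m\eta+n\tau/2+ng/2\le\eps/4$.
\end{proof}

From now on, when agent $i$ is fixed, we abbreviate $U=U_i^\sigma$, $d=d_i^\sigma$, $Y=Y_i$ and $G=G_i^\pi$.

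\begin{lemma}\label{lem:group}
(a) Types in different classes are at distance $d\ge g/2$. Any two members of $K\cup\{w_K\}$ are at distance $d\le R$.

(b) For any set of agents, the joint law of their types and surrogates under $\rho$ has density in $[1-n\delta,1+n\delta]$ with respect to the law under $\sigma$.
\end{lemma}
\begin{proof}
Unlinked types are at distance at least $3g/4$ and linked types at most $5g/4$, so a class has diameter at most $2mg$. At each $x$, the value $w_K(x)$ equals $v'(x)$ for some $v'\in K$. Hence $d(v,w_K)\le\sum_{v'\in K}d(v,v')\le R$ for $v\in K$. This proves (a).

For $v\in K$, by \eqref{eq:Y},
\[
\|\rho_K-\sigma_i(v)\|\le\frac{\|Y(t_K)-Y(v)\|}{\tau}\le\frac{R+2\sqrt m\,g}{\tau}\le\frac{2R}\tau\le\frac{\delta\eta}2 .
\]
Entries of $\sigma_i(v)$ are at least $\eta$, so each agent contributes a factor in $[1-\delta/2,1+\delta/2]$ to the density. Multiplying these, with $n\delta\le1/2$, gives (b).
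\end{proof}

\subsection{Reserve Prices and Fees}

Fix agent $i$. For $v'\in K'$, let $\ell(v,v')=\ip{\rho_{K'}}{Z(v)}-B(v,v')$. This is what type $v$ loses by accepting and rejecting the price $q_i$ as $v'$ would. It is the expectation of the nonnegative quantity
\begin{equation}\label{eq:loss}
(v(x)-q_i)^+-(v(x)-q_i)\,\one[v'(x)\ge q_i],
\end{equation}
and $\ell(v,v)=0$. The next lemma shows that reserves make this loss linear in $d$, while distorting the agent's preferences only in proportion to $d$.

\begin{lemma}\label{lem:reserve}
(a) For all $v,v'\in T_i$, we have $\ell(v,v')\ge\kappa\, d(v,v')$.

(b) For all valuations $w,w'$, we have $\|(Z(w)-U(w))-(Z(w')-U(w'))\|_1\le3n\delta\, d(w,w')$.
\end{lemma}
\begin{proof}
Let $\theta=\theta_i(\vals_{-i}(x),C(x))$ be the threshold that $i$ would face without any reserves.

(a) With probability at least $\delta(1-\delta)^{n-1}/m^2\ge\delta/(2m^2)$, only agent $i$ draws a reserve and his pair is $(v,v')$. This event is independent of the types, the surrogates and $x$. On it, $q_i=\max\{\theta,(a+a')/2\}$, where $a=v(x)$ and $a'=v'(x)$. We show that \eqref{eq:loss} is then at least $\varphi/2$, where $\varphi=|(a-\theta)^+-(a'-\theta)^+|$.

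We may assume $\varphi>0$, so that $a\ne a'$ and $\theta<\max\{a,a'\}$. Then $q_i$ lies strictly between $a$ and $a'$. If $a>a'$, the loss is $a-q_i=\min\{a-\theta,(a-a')/2\}$, while $\varphi=\min\{a-\theta,a-a'\}$. If $a<a'$, the loss is $q_i-a\ge(a'-a)/2\ge\varphi/2$.

Each surrogate of $i$ has probability at least $\eta$. By Lemma~\ref{lem:group}(b),
\[
\ell(v,v')\ge\frac{\delta}{4m^2}\,\eta\sum_s\E^\rho_{i,s}[\varphi]\ge\frac{\delta\eta}{8m^2}\,d(v,v').
\]

(b) Let $\psi(q)=(w(x)-q)^+-(w'(x)-q)^+$. For fixed $x$, this function does not change sign and $|\psi|$ is nonincreasing. Since $b_{-i}\le\vals_{-i}(x)$, Lemma~\ref{lem:share}(c) gives $q_i\ge\theta$, and so $|\psi(q_i)-\psi(\theta)|\le|\psi(\theta)|$. Moreover $q_i=\theta$ unless some agent draws a reserve, which is an independent event of probability at most $n\delta$. Hence
\[
\big|Z(w)_s-Z(w')_s-\E^\rho_{i,s}\psi(\theta)\big|\le n\delta\,\E^\rho_{i,s}|\psi(\theta)|\le2n\delta\,\E^\sigma_{i,s}|\psi(\theta)| .
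\]
By Lemma~\ref{lem:group}(b), $\E^\rho_{i,s}\psi(\theta)$ differs from $\E^\sigma_{i,s}\psi(\theta)=U(w)_s-U(w')_s$ by at most $n\delta\,\E^\sigma_{i,s}|\psi(\theta)|$. Add the two bounds and sum over $s$.
\end{proof}

\begin{lemma}\label{lem:fees}
The system \eqref{eq:LP} has a solution with all $\lambda_K\in[0,1]$.
\end{lemma}
\begin{proof}
Let $\dist(K,K')$ be the least distance between a member of $K$ and a member of $K'$. Consider distinct classes $K_0,\dots,K_k$ of agent $i$, where $1\le k<m$. Write $\rho_j=\rho_{K_j}$ and $t_j=t_{K_j}$, and put
\[
\Delta_0=\rho_k-\rho_0,\qquad \Delta_j=\rho_{j-1}-\rho_j\quad(1\le j\le k),\qquad
D=\sum_{j=1}^k\dist(K_{j-1},K_j).
\]
Then $kg/2\le D\le m^2$. We first bound the extent to which cyclic monotonicity can fail.

\begin{claim}\label{cl:cycle}
If $v_j\in K_j\cup\{w_{K_j}\}$ for $j=0,\dots,k$, then $\sum_{j=0}^k\ip{\Delta_j}{Z(v_j)}\le\kappa D/2$.
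\end{claim}
\begin{proof}
Write $Z(v_j)=Y(t_j)+z+e_j$, where $z=Z(v_0)-U(v_0)-G$ does not depend on $j$, and
\[
e_j=\big[Z(v_j)-U(v_j)-Z(v_0)+U(v_0)\big]+\big[U(v_j)-U(t_j)\big]+\big[U(t_j)+G-Y(t_j)\big].
\]
By Lemma~\ref{lem:group}(a) and the triangle inequality, $d(v_j,v_0)\le D+mR$. We bound the three brackets by Lemma~\ref{lem:reserve}(b), Lemma~\ref{lem:group}(a) and \eqref{eq:Y}, respectively:
\[
\|e_j\|\le3n\delta(D+mR)+R+\sqrt m\,g\le3n\delta D+3R .
\]
The vector $z$ contributes nothing to the sum, because $\sum_j\Delta_j=0$. Since $\rho_j=\BR_i(Y(t_j))$, summing \eqref{eq:strong} around the cycle gives $\sum_j\ip{\Delta_j}{Y(t_j)}\le-\frac\tau2\sum_j\|\Delta_j\|^2$. Therefore
\[
\sum_j\ip{\Delta_j}{Z(v_j)}\le\sum_j\Big(\|\Delta_j\|\,\|e_j\|-\frac\tau2\|\Delta_j\|^2\Big)
\le\sum_j\frac{\|e_j\|^2}{2\tau}\le\frac{9mn^2\delta^2D^2}{\tau}+\frac{9mR^2}{\tau}.
\]
As $D\le m^2$, the first term is at most $9n^2m^3\delta^2D/\tau=0.24\,\kappa D$. The second equals $36m^5g^2/\tau=0.12\,\kappa g$, which is at most $0.24\,\kappa D$.
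\end{proof}

Form the complete directed graph on the classes, with arc lengths
\[
L(K,K')=\mu+\max_{v\in K,\,v'\in K'}\big(B(v,v')-B(v,v)\big).
\]
With $p_K=\lambda_KP_K$, the system \eqref{eq:LP} says that $p_{K'}\ge p_K+L(K,K')$ on every arc. If $v$ attains the maximum above, then Lemma~\ref{lem:reserve}(a) gives
\begin{equation}\label{eq:arc}
L(K,K')\le\ip{\rho_{K'}-\rho_K}{Z(v)}-\kappa\dist(K,K')+\mu .
\end{equation}
Take a simple path $K_k\to\dots\to K_0$ with $k\ge1$. Sum \eqref{eq:arc} along it, and apply Claim~\ref{cl:cycle} to the maximizers $v_1,\dots,v_k$ and any $v_0\in K_0\cup\{w_{K_0}\}$. Since $k\mu\le\kappa D/2$, we obtain
\begin{equation}\label{eq:path}
\sum_{j=1}^kL(K_j,K_{j-1})\le\ip{\rho_0-\rho_k}{Z(v_0)}.
\end{equation}

We use this twice. First let $v_0$ be the maximizer for the arc $K_0\to K_k$. By \eqref{eq:arc} and $\mu\le\kappa g/2$, that arc has length at most $\ip{\rho_k-\rho_0}{Z(v_0)}$. So no cycle has positive length. Second, let $v_0=w_{K_0}$. Since $Z\ge0$, every simple path ending at $K_0$ has length at most $P_{K_0}$.

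Let $p_K$ be the greatest length of a simple path ending at $K$, counting the empty path. Then $0\le p_K\le P_K$, and $p_{K'}\ge p_K+L(K,K')$ because there are no positive cycles. Take $\lambda_K=p_K/P_K$, or $\lambda_K=0$ if $P_K=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
A served agent pays between $q_i\ge0$ and $v_i(x)$, because $w_{K_i}\le v_i$ and $\lambda_{K_i}\in[0,1]$. So the mechanism is ex post IR. If $C(x)=0$ or $S=\emptyset$, there is no cost to recover. Otherwise every $\theta_i(b_{-i},C(x))$ is positive, so $v_i(x)\ge q_i$ holds exactly when $b_i\ge\theta_i(b_{-i},C(x))$. By Lemma~\ref{lem:share}(b), $S=S^*(b)$ and each served agent pays at least $C(x)/|S|$. The payments thus cover $C(x)\ge C(x,S)$. None of this uses accuracy.

Now let the run be accurate, and consider type $v$ of agent $i$ reporting $v'$. If $v'$ is in his own class, his lottery and expected fee do not change, and he loses $\ell(v,v')\ge\kappa d(v,v')$. For other classes, note that estimation changes each constraint of \eqref{eq:LP} by at most $\mu/4$. By Lemma~\ref{lem:fees}, the program solved in step 3 is feasible, and its solution satisfies the true constraints with margin $\mu/4$. As $d\le m$, in both cases
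\begin{equation}\label{eq:margin}
\text{reporting $v'$ lowers the expected utility of $v$ by at least } \frac{\mu}{4m}\,d_i^\sigma(v,v').
\end{equation}
In particular the mechanism is BIC.

Realized welfare is never negative, by the two ex post properties. With probability at least $1-n\delta$ no reserve is drawn. Then $S=S^*(\vals(x))$, and the welfare is at least $W(\vals(x),C(x))$. By Lemmas~\ref{lem:group}(b) and~\ref{lem:ascent}, the expected welfare is at least
\[
(1-n\delta)\Phi(\rho)\ge(1-n\delta)^2\Phi(\sigma)\ge\Phi(\sigma)-2n^2\delta\ge V(\A)-H_nC(\A)-\eps/2. \qedhere
\]
\end{proof}

\section{Exact Incentives from Samples}\label{sec:sample}

We now implement the reduction in the black-box model. Sampling occasionally produces an inaccurate run, after which an agent may gain by lying. We show that the margin \eqref{eq:margin} in the accurate runs outweighs this gain.

\begin{theorem}\label{thm:main}
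Given $\eps\in(0,1]$ and black-box access to $\A$ and $F_1,\dots,F_n$, there is a mechanism $\M$ with running time $\mathrm{poly}(n,m,1/\eps)$ that is BIC, is ex post IR, recovers cost ex post, and satisfies
\[
SW(\M)\ge V(\A)-H_nC(\A)-\eps .
\]
Consequently, $SC(\M)\le SC(\A)+(H_n-1)C(\A)+\eps\le H_n\,SC(\A)+\eps$.
\end{theorem}

\subsection{Estimating the Expectations}

Set
\[
\Lambda=\eta^{-n},\qquad \beta=\frac{\mu g}{48m\Lambda^2},
\]
and note that $\log(1/\beta)$ is polynomial. Every quantity requested by Algorithm~\ref{alg:pre} is the mean of a random variable in $[-1,n+m]$ that we can sample by simulation. For $d_i^\sigma$, one sample is a sum of one simulation per surrogate, and lies in $[0,m]$. We estimate each quantity by the average of $Q$ fresh samples. By Hoeffding's inequality and a union bound, a polynomial $Q$ makes the run accurate with probability at least $1-\beta$. We also require $Qg/m\ge1+\log_2(1/\beta)$.

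The mechanism $\M$ runs Algorithm~\ref{alg:pre} in this way and then runs Algorithm~\ref{alg:run}. Its running time is polynomial in every run, and it has both ex post properties by Theorem~\ref{thm:ideal}. Inaccurate runs have nonnegative welfare and $V(\A)\le n$, so they reduce the welfare bound by at most $\beta n\le\eps/2$.

\subsection{Accounting for Inaccurate Runs}

It remains to prove that $\M$ is BIC. Fix agent $i$ and types $v,v'\in T_i$. Let $d^0$ be the value of $d_i^\pi(v,v')$ when $\pi$ chooses all surrogates uniformly at random. This number does not depend on the run. In every run, accurate or not, all entries of $\sigma$ lie in $[\eta,1]$, and $m\le1/\eta$. Hence
\begin{equation}\label{eq:dom}
d^0/\Lambda\le d_i^\sigma(v,v')\le\Lambda d^0 .
\end{equation}

In any run that puts $v$ and $v'$ in the same class, type $v$ does not gain by reporting $v'$, since $\ell(v,v')\ge0$. In any run at all he gains at most $1$. Let $\mathcal B$ be the event that the run is inaccurate and puts $v$ and $v'$ in different classes. The bound $\Pr[\mathcal B]\le\beta$ is not enough, because $d^0$ may be arbitrarily small. We need a bound proportional to $d^0$.

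\begin{lemma}\label{lem:bad}
$\Pr[\mathcal B]\le6\beta\Lambda d^0/g$.
\end{lemma}
\begin{proof}
Let $y=e\Lambda d^0/g$. If $y>1/2$, then $\Pr[\mathcal B]\le\beta\le2y\beta$. Suppose $y\le1/2$, and condition on the outcome of the ascent. The two types can be separated only if the estimate of $d_i^\sigma(v,v')$ is at least $g$. This requires a sum of $Q$ independent variables in $[0,1]$ to reach $a=Qg/m$. By \eqref{eq:dom}, the sum has mean $\nu\le Q\Lambda d^0/m<a$. The Chernoff bound gives probability at most $(e\nu/a)^a\le y^a\le2^{1-a}y\le\beta y$. In both cases $\Pr[\mathcal B]\le2y\beta\le6\beta\Lambda d^0/g$.
\end{proof}

The run is accurate with probability at least $1/2$. By \eqref{eq:margin}, \eqref{eq:dom} and Lemma~\ref{lem:bad}, the expected gain of type $v$ from reporting $v'$ is at most
\[
-\frac12\cdot\frac{\mu}{4m}\cdot\frac{d^0}{\Lambda}+\frac{6\beta\Lambda d^0}{g}=0 .
\]
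This completes the proof of Theorem~\ref{thm:main}. We note that with probability at least $1-\beta$ the mechanism remains BIC even if the results of the preprocessing are announced to the agents.

\section{A Matching Lower Bound}

The factor $H_n$ cannot be reduced to $(1-\Omega(1))\ln n$, even if we drop the running time bound and weaken both ex post requirements. A mechanism is \emph{interim IR} if every type has nonnegative expected utility. The following instance is a discrete version of the one in \cite{DMRS08,FLSS13}, scaled so that the best attainable revenue falls just short of the cost.

\begin{example}\label{ex:lb}
There is one excludable public good, and serving any nonempty set costs $1$. For large $n$, let $a=1-1/\ln n$ and $k=\lceil\ln^3n\rceil$. Each agent independently has value $a/k$ with probability $k/n$, and value $a/j$ with probability $1/n$ for each $j=k+1,\dots,n$.
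\end{example}

The algorithm that serves everyone has $SC(\A)=C(\A)=1$. The next theorem is proved in Appendix~\ref{app:lb}.

\begin{theorem}\label{thm:lb}
In Example~\ref{ex:lb}, every BIC and interim IR mechanism whose expected revenue is at least its expected cost has social cost at least $\ln n-3\ln\ln n-O(1)$.
\end{theorem}

\section{Continuous Type Spaces}\label{sec:cont}

We now allow infinite type spaces, which we round down to finite ones. As in \cite{FLSS13}, we assume that we can sample each prior conditioned on a cell of the rounding, and we assume that cells of probability zero are identified. Proofs for this section are in Appendix~\ref{app:cont}.

\subsection{Multi-parameter valuations}

\begin{corollary}\label{cor:net}
Suppose that each agent's types can be efficiently rounded, $v\mapsto t(v)$, to at most $m$ valuations, with $t(v)\le v\le t(v)+\gamma$ pointwise. Then there is a mechanism with running time $\mathrm{poly}(n,m,1/\eps)$ that is ex post IR, recovers cost ex post, has welfare at least $V(\A)-H_nC(\A)-n\gamma-\eps$, and in which no type gains more than $\gamma$ in expectation by misreporting.
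\end{corollary}

We do not know whether exact BIC can be achieved efficiently in this generality together with both ex post properties.

\subsection{Single-parameter valuations}

For single-parameter agents, rounding preserves monotonicity, and only the payments need to be corrected. The correction must never charge an agent less than before or more than his value.

\begin{theorem}\label{thm:single}
In the single-parameter model with arbitrary independent priors on $[0,1]$, there is a mechanism that is BIC, is ex post IR, recovers cost ex post, and has welfare at least $V(\A)-H_nC(\A)-\eps$. Its running time is polynomial in $n$ and $1/\eps$, in expectation over the types and its own randomness.
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}

Fix an agent. Let $t_j=a/j$ for $k\le j\le n$, so that $\Pr[v\ge t_j]=j/n$. Let $y_j$ and $u_j$ be his interim service probability and utility at value $t_j$. BIC and interim IR give $u_j\ge u_{j+1}+(t_j-t_{j+1})y_{j+1}$ and $u_n\ge0$. His expected utility is therefore at least
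\[
\sum_{j=k}^{n-1}\frac jn(t_j-t_{j+1})y_{j+1}=\frac1n\sum_{j=k+1}^nt_jy_j .
\]
Subtracting this from his expected value, his expected payment is at most $\frac kn t_ky_k$.

Let $N$ be the number of agents with value $t_k$, so that $\E N=k$ and $\Var N\le k$. Let $I$ indicate that somebody is served, and let $p=\E I$, which is the expected cost. By cost recovery and the Cauchy--Schwarz inequality,
\[
p\le\frac ak\E[NI]\le\frac ak\big(kp+\sqrt{kp}\big)\le ap+\sqrt{p/k}.
\]
Hence $p\le1/(k(1-a)^2)\le1/\ln n$.

The total value $V=\sum_iv_i$ has mean $a(1+H_n-H_k)$ and variance at most $1/k+\sum_{j>k}j^{-2}\le1$. All of it is lost when $I=0$. By Cauchy--Schwarz again, the social cost is at least
\[
\E[V(1-I)]\ge(1-p)\E V-\sqrt{p\Var V}\ge\Big(1-\frac1{\ln n}\Big)^2(1+H_n-H_k)-1,
\]
which is $\ln n-3\ln\ln n-O(1)$. \qed

\section{Omitted Proofs from Section~\ref{sec:cont}}\label{app:cont}

\subsection{Proof of Corollary~\ref{cor:net}}

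Define an algorithm $\A'$ on rounded profiles $\mathbf t$ as follows. Draw each $v_i'$ from $F_i$ conditioned on $t(v_i')=t_i$, using any fixed type if this cell has probability zero, and return $\A(\vals')$. Under the rounded prior, $(\mathbf t,\A'(\mathbf t))$ has the same law as $(t(\vals),\A(\vals))$. So $C(\A')=C(\A)$ and $V(\A')\ge V(\A)-n\gamma$.

Apply Theorem~\ref{thm:main} to $\A'$, and run the resulting mechanism on the rounded reports. Since $v\ge t(v)$, the ex post properties and the welfare bound carry over. For any report, the utility of $v$ exceeds that of $t(v)$ by an amount in $[0,\gamma]$. As $t(v)$ cannot gain by misreporting, $v$ gains at most $\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:single}}

Let $N=\lceil4n/\eps\rceil$ and $\gamma=1/N$. A value $v$ has \emph{level} $k=\lfloor v/\gamma\rfloor$, and we round it to $t(v)=(k-1)^+\gamma$, which is within $2\gamma$ of $v$. Let $\M'$ be the mechanism of Corollary~\ref{cor:net} with error $\eps/2$. Its welfare, even measured in rounded values, is at least $V(\A)-H_nC(\A)-\eps$, and it is exactly BIC for the rounded types.

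We run $\M'$ but withhold service from agents at level $0$. They pay nothing in $\M'$ and have rounded value $0$, so this preserves cost recovery and the welfare bound.

Fix agent $i$. For $1\le k\le N$, let $y_k$ and $u_k$ be the interim probability of receiving service and the interim utility of the rounded type $(k-1)\gamma$ in $\M'$. By BIC and IR, $y_k$ is nondecreasing, $u_1\ge0$, and $u_{k+1}\ge u_k+\gamma y_k$. Thus
\[
u_k\ge a_k:=\gamma\sum_{1\le j<k}y_j .
\]
The agent's interim allocation is a nondecreasing step function of his value. By Myerson's characterization \cite{Mye81}, we obtain a BIC mechanism if his interim payment at level $k\ge1$ is $k\gamma y_k-a_k$.

Let $p'$ be his payment in $\M'$. It is at most $(k-1)\gamma$, and it is zero unless he receives service. Define
\[
b_k=\E\big[(k\gamma-p')\,\one[i\text{ receives service}]\big]=u_k+\gamma y_k .
\]
Then $a_k+\gamma y_k\le b_k\le y_k$, and so $a_k\le(1-\gamma)b_k$. When he receives service, we flip an independent coin of bias $a_k/b_k$. On heads he pays $p'$, and on tails he pays $k\gamma$. His interim payment is then $k\gamma y_k-a_k$, as required. He always pays between $p'$ and his reported value, so both ex post properties hold. If another agent's report lies in a cell of probability zero, we simply charge $p'$, which does not affect interim payments. The coin is therefore needed only when $y_k>0$.

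It remains to flip this coin exactly. One simulation of $\M'$ at level $k$, against freshly sampled opponents, yields a coin of bias $b_k$. For a coin of bias $a_k$, pick $j$ uniformly from $\{1,\dots,N\}$, and output heads if $j<k$ and a simulation at level $j$ gives $i$ service. Now repeatedly flip one of these two coins, chosen uniformly, until a head appears. This is the Bernoulli race of \cite{DHKN21}. It takes at most $2/b_k\le2/(\gamma y_k)$ flips in expectation, and the $a_k$-coin wins with probability $p=a_k/(a_k+b_k)$. Note that $2p\le1-\gamma/2$.

Huber \cite{Hub16} shows that, given a known $\eps'>0$ and a coin of unknown bias $p$ with $2p\le1-\eps'$, one can flip a coin of bias exactly $2p$ using $O(1/\eps')$ flips in expectation. Draw $J\ge1$ with $\Pr[J=j]=2^{-j}$, flip $J$ coins of bias $2p$, and output heads if all of them are heads. The probability of heads is $\sum_{j\ge1}p^j=p/(1-p)=a_k/b_k$.

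The procedure uses $O(1/(\gamma^2y_k))$ simulations in expectation and is invoked with probability $y_k$. Each agent therefore requires $O(1/\gamma^2)$ simulations of $\M'$ in expectation. \qed

\end{document}
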